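\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\renewcommand{\phi}{\varphi}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ba}{\bar\alpha}
\newcommand{\bs}{\bar s}
\newcommand{\eps}{\varepsilon}
\newcommand{\du}{\,{\rm d}u}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\crit}{crit}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
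\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title{Directional adaptive density estimation without logarithmic loss:\\ independent sequences and the exact strong mixing condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate the marginal density of a stationary sequence in $\R^d$ under quadratic loss, adaptively to anisotropic smoothness in an unknown linear frame. Ammous, Dedecker and Duval achieved this up to a logarithmic factor, for independent sequences and for $\alpha$-mixing sequences with $\alpha(k)=O(k^{-a})$, $a>2d+3$. In the independent case we prove an oracle inequality over all centered parallelepipeds, with no logarithm and no remainder term. Under strong mixing we show that the rates of the independent case can be attained adaptively if and only if the bound on the coefficients satisfies $\sum_{j\ge k}\alpha(j)=O(1/\log k)$. Thus $a>1$ is enough in every dimension, and the coefficients then need not be known. Summability, which is enough when the smoothness is known, does not allow adaptation without loss. For slower mixing, including every $0<a\le1$, we give upper and lower bounds that match up to logarithmic factors, and we identify the cost of adaptation for smoothness above $1/2$.
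\end{abstract}

\section{Introduction}

For independent observations, adaptive density estimation in $L^2$ is well developed. In dimension one, Rigollet (2006) \cite{Rig} and Dalelane (2005) \cite{Dal} obtain sharp oracle inequalities by Fourier methods. Anisotropic smoothness along the coordinate axes is treated by Goldenshluger and Lepski (2011) \cite{GL} and by Comte and Lacour (2013) \cite{CL}. Varet \emph{et al.} (2019) \cite{Var} select from a finite set of full bandwidth matrices. Their inequality assumes a bounded density and has remainder terms.

For dependent observations, most results concern $\beta$-mixing sequences, which can be coupled with independent ones. In dimension one and with $\beta(k)=O(k^{-a})$, the condition is $a>4$ in Tribouley and Viennet (1998) \cite{TV} and $a>3$ in Lerasle \cite{Ler09,Ler11}. Bertin \emph{et al.} (2020) \cite{BKLP} treat bounded domains of $\R^d$ under geometric $\beta$-mixing. For $\alpha$-mixing sequences in dimension one, Comte and Merlev\`ede (2002) \cite{CM} need $a>6$ and an assumption on the joint densities.

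The work closest to ours is that of Ammous, Dedecker and Duval (2023) \cite{ADD}. They threshold the empirical characteristic function, and for independent data their Theorem 2.1 gives
\begin{equation}\label{eq:ADD}
\E\|\hat f-f\|^2\le\inf_B\Big(18\|f-f_B\|^2+C_\kappa\frac{|B|\log n}{n}\Big)+\frac{64}{\pi^d}n^{d-\kappa^2/4}.
\end{equation}
Here $B$ runs over centered parallelepipeds contained in $[-n,n]^d$, $f_B$ is the part of $f$ with frequencies in $B$, and $\kappa$ is the threshold constant. The orientation of $B$ is free, a property they call directional adaptivity. Their Theorem 3.1 extends \eqref{eq:ADD} to $\alpha$-mixing sequences. It yields the same rates when $\alpha(k)=O(k^{-a})$ with $a>2d+3$, or $a>5$ if directional adaptivity is given up, for a constant $\kappa$ that depends on the mixing coefficients. They observe that every known adaptive result needs at least $a>3$, although $\sum\alpha(k)<\infty$ is enough when the smoothness is known, and they leave this gap unexplained.

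The present paper removes the logarithm and closes the gap. Theorem \ref{thm:iid} gives \eqref{eq:ADD} without the logarithm, the remainder or the restriction on $B$. Theorem \ref{thm:mix} is an oracle inequality valid for every polynomial rate of strong mixing. One might expect it to hold without loss as soon as $\sum\alpha(k)<\infty$. Theorem \ref{thm:iff} shows that no estimator achieves this: the exact condition is
\[
\sum_{j\ge k}\alpha(j)=O(1/\log k).
\]
Theorem \ref{thm:slow} describes the rates when the condition fails. For mixing sequences we use a median-of-means construction in the spirit of Lugosi and Mendelson \cite{LM1,LM2}. The main new tool is Lemma \ref{lem:union}, a substitute for the union bound under strong mixing. It makes the mixing condition independent of the dimension.

The results are theoretical. Our estimators are much harder to compute than that of \cite{ADD}, and the constants in the mixing case are very large. We do not treat the $\tau$-mixing sequences also considered in \cite{ADD}.

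Section \ref{sec:iid} deals with independent sequences and Section \ref{sec:mix} with mixing sequences. Section \ref{sec:proofs} contains the proofs.

\paragraph{Notations}
The observations $X_1,\dots,X_n$, $n\ge2$, have a common density $f\in L^2(\R^d)$ and characteristic function $\phi(u)=\cF f(u)=\int e^{i\langle u,x\rangle}f(x)\,{\rm d}x$. We write $\|\cdot\|$ for the $L^2$-norm, $|B|$ for Lebesgue measure, $\#S$ for cardinality, and $\|\psi\|_B^2=\int_B|\psi|^2$. Put $f_B=\cF^{-1}(\phi\one_B)$, so that $\|f-f_B\|^2=(2\pi)^{-d}\|\phi\|_{B^c}^2$. The class of centered parallelepipeds is
\[
\cP=\{A([-1,1]^d):A\text{ an invertible }d\times d\text{ matrix}\}.
\]
The function $f_{A,m}$ of \cite{ADD} is $f_B$ for $B=A([-m,m])$, where $[-m,m]=\prod_k[-m_k,m_k]$. The constants $C$ and $C_d$ may change from line to line, and $C_d$ depends only on $d$.

\section{Directional adaptation: the independent case}\label{sec:iid}

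\subsection{Thresholding on average over a parallelepiped}

Let $\hat\phi(u)=n^{-1}\sum_je^{i\langle u,X_j\rangle}$. For $\kappa>0$ define
\[
\Gamma(B)=\int_B\Big(|\hat\phi(u)|^2-\frac\kappa n\Big)\du,\qquad\Gamma^*=\sup_{B\in\cP}\Gamma(B)\ge0 .
\]
If $0<\Gamma^*<\infty$, choose $\hat B\in\cP$ with $\Gamma(\hat B)\ge(1-1/n)\Gamma^*$. By continuity this can be done measurably, using rational matrices. Otherwise set $\hat B=\emptyset$. The estimator is
\[
\hat f_n=\cF^{-1}(\hat\phi\one_{\hat B}).
\]

\begin{theorem}\label{thm:iid}
There is $\kappa_d$, depending only on $d$, such that for $\kappa\ge\kappa_d$ and i.i.d.\ observations with any density $f\in L^2(\R^d)$,
\[
\E\|\hat f_n-f\|^2\le\inf_{B\in\cP}\Big\{\Big(5+\frac{C_d}n\Big)\|f-f_B\|^2+C_d\,\kappa\frac{|B|}n\Big\}.
\]
\end{theorem}

For a fixed $B$, the risk of $\cF^{-1}(\hat\phi\one_B)$ equals $\|f-f_B\|^2+(2\pi)^{-d}(|B|-\|\phi\|_B^2)/n$. The bound is therefore the risk of the best cutoff set, up to constants and to $\|f\|^2/n$. By Lemma \ref{lem:geom}, the infimum may also be taken over all symmetric convex bodies.

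\subsection{Rates of convergence on anisotropic Sobolev classes}

We use the classes of \cite{ADD}, with an arbitrary invertible matrix $A$. For $\mathbf s\in(0,\infty)^d$ and $L>0$, let $\cS(A,\mathbf s,L)$ be the set of densities such that
\[
\sum_{k=1}^d\int|\phi(Au)|^2(1+|u_k|)^{2s_k}\du\le L .
\]
Put $1/\bs=\sum_k1/s_k$ and $\theta=2\bs/(2\bs+1)$. For $D>0$, let $m_k=D^{\bs/s_k}$ and $B_D=A([-m,m])$. On this class,
\begin{equation}\label{eq:bias}
|B_D|=2^d|\det A|D,\qquad\|\phi\|_{B_D^c}^2\le|\det A|LD^{-2\bs},\qquad\|\phi\|^2\le|\det A|L .
\end{equation}
Taking $D=(nL)^{1-\theta}$ in Theorem \ref{thm:iid} gives, for all $n$, $A$, $\mathbf s$ and $L$,
\[
\E\|\hat f_n-f\|^2\le C_d\,\kappa\,|\det A|\,L^{1-\theta}\,n^{-\theta}.
\]
The rate $n^{-\theta}$ is minimax \cite{HI}; the rate in \cite{ADD} is $(n/\log n)^{-\theta}$.

\section{Directional adaptation: mixing sequences}\label{sec:mix}

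\begin{definition}
Following Rio \cite{Rio}, let $\alpha(\mathcal G,\mathcal G')=2\sup\{|\PP(E\cap E')-\PP(E)\PP(E')|:E\in\mathcal G,\ E'\in\mathcal G'\}$. For a stationary sequence $(X_i)_{i\in\Z}$, set $\alpha(0)=1/2$ and $\alpha(k)=\alpha(\sigma(X_i,i\le0),\sigma(X_i,i\ge k))$ for $k\ge1$.

Given a nonincreasing sequence $\ba\ge0$ with $\ba(0)=1/2$, we denote by $\mathcal M(\ba)$ the class of stationary sequences with $\alpha(k)\le\ba(k)$ for all $k$. The maximal risk $\cR_n(\hat f,\cS)$ is the supremum of $\E\|\hat f-f\|^2$ over the sequences in $\mathcal M(\ba)$ whose marginal density lies in $\cS$.
\end{definition}

\subsection{A median-of-means estimator and its oracle inequality}

The estimator depends on a positive integer $\kappa$, a number $T\ge1$ and a nonincreasing function $\rho:(0,\infty)\to(0,\infty)$. Put
\[
\ell=\lceil\log n\rceil,\qquad K=512\,\kappa\ell,\qquad N=\lfloor n/K\rfloor .
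\]
We assume $n\ge K$; otherwise the estimator is $0$. Split $X_1,\dots,X_{KN}$ into $K$ consecutive blocks of length $N$, and let $\hat\phi_k$ be the empirical characteristic function of block $k$. Let $\cP_n$ be the set of $A([-1,1]^d)\in\cP$ such that $A$ has entries in $n^{-d}\Z\cap[-n,n]$. For $B\in\cP_n$ and $\psi\in L^2(\R^d)$ define
\begin{align*}
d_B(\psi)&=\max_{\#S\ge K/2}\ \min\big\{\|\psi-\chi\|_B:\chi\in{\rm conv}(\hat\phi_k,\,k\in S)\big\},\\
\Delta_B&=\min_{\#S\ge3K/4}\ \max_{k,l\in S}\|\hat\phi_k-\hat\phi_l\|_B,\qquad\quad\pen(B)=\frac{\Delta_B^2}{\ell}+\rho(|B|)\,|B|,
\end{align*}
where $S\subset\{1,\dots,K\}$. The quantity $d_B(\psi)$ measures the distance from $\psi$ to a median of the $\hat\phi_k$, and $\Delta_B$ estimates the noise level. Among the pairs $(B,\psi)$ with $B\in\cP_n$, $\psi=0$ outside $B$ and $\|\psi\|\le T$, let $(\tilde B,\tilde\psi)$ minimize
\[
\crit(B,\psi)=\pen(B)+\max_{B'\in\cP_n}\big(d_{B'}(\psi)^2-\pen(B')\big)_+
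\]
to within $1/n$. A countable dense set of pairs suffices, so the choice can be made measurable. The form of the criterion is inspired by \cite{GL}. We set $\tilde f_n=\cF^{-1}\tilde\psi$.

For an integer $q\ge1$ and $p>0$ define
\begin{equation}\label{eq:vw}
v=\frac1n\sum_{k=0}^{q-1}\ba(k)+\frac{\ba(q)^2}\ell,\qquad
w(p)=\frac\ell n\sum_{k=0}^{q-1}\min(\ba(k),p)+\ba(q)^2+\frac v\ell .
\end{equation}

\begin{theorem}\label{thm:mix}
Assume that $\ba(k)\le\Lambda k^{-a}$ for all $k\ge1$ and some $a>0$. Let $J=\lceil4d^2(d+2)/(a\wedge1)\rceil$ and $\kappa\ge2^{J+5}$. There are a numerical constant $c_0$ and a constant $C=C(d,a,\Lambda,\kappa)$ such that, for every $q\ge1$ and every sequence in $\mathcal M(\ba)$ with $\|\phi\|\le T$,
\[
\E\|\tilde f_n-f\|^2\le\inf_{B\in\cP,\ B\subset[-n,n]^d}\Big\{15\|f-f_B\|^2+C\big(v+\rho(|B|)\big)(1+|B|)\Big\}+9\cE+\frac{CT^2}{n^{a\wedge1}},
\]
where
\[
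\cE=\max_{B\in\cP_n}|B|\Big(c_0\kappa\,w\big(\|\phi\|\,|B|^{-1/2}\big)-\rho(|B|)\Big)_+ .
\]
\end{theorem}

We use two tunings.
\begin{itemize}
\item The \emph{default} tuning is $\kappa=2^{4d^2(d+2)+5}$, $T=\sqrt\ell$ and $\rho\equiv1/n$. It depends only on $n$ and $d$.
\item The \emph{informed} tuning is $\kappa=2^{J+5}$ and $\rho(D)=c_0\kappa\,w(TD^{-1/2})$. It uses $\ba$ and gives $\cE=0$.
\end{itemize}

\begin{corollary}\label{cor:poly}
Assume that $\ba(k)\le\Lambda k^{-a}$ with $a>1$, and use the default tuning. There are $C$ and $n_0$, depending on $(d,a,\Lambda)$, such that for $n\ge n_0$ and $\|\phi\|^2\le\log n$,
\[
\E\|\tilde f_n-f\|^2\le\inf_{B\in\cP,\ B\subset[-n,n]^d}\Big\{15\|f-f_B\|^2+C\frac{|B|}n\Big\}+C(1+\|f\|^2)\frac{(\log n)^{2a/(a-1)}}n .
\]
\end{corollary}

The last term is negligible on every Sobolev class. Compared with Theorem 3.1 of \cite{ADD}, the condition $a>2d+3$ becomes $a>1$, the logarithm leaves the variance term, and the tuning no longer depends on the mixing coefficients.

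\subsection{The exact condition for adaptation without loss}

\begin{theorem}\label{thm:iff}
In every dimension $d\ge1$, the following statements are equivalent.
\begin{enumerate}
\item[(a)] $\displaystyle\sum_{j\ge k}\ba(j)=O(1/\log k)$ as $k\to\infty$.
\item[(b)] There is a sequence of estimators whose maximal risk is $O(n^{-2\bs/(2\bs+1)})$ on every class $\cS(A,\mathbf s,L)$.
\item[(c)] There is a sequence of estimators attaining this rate on two classes $\cS(A,\mathbf s,L)$ and $\cS(A',\mathbf s',L')$ with $1/2<\bs<\bs'$.
\end{enumerate}
If $\sum_{j\ge k}\ba(j)=o(1/\log k)$, then $\tilde f_n$ with the default tuning satisfies (b).
\end{theorem}

\begin{remark}
The sequences used for (c)$\Rightarrow$(a) are finitely dependent, and their $\beta$-mixing coefficients obey the same bound. The condition is therefore also the exact one for $\beta$-mixing.

The proof explains where the condition comes from. A mixing sequence may make rare long visits to a small cell. The observed mass of that cell then fluctuates with a variance of order $n^{-1}\sum\ba(k)$, the sum running over lags between two powers of $n$. Such a fluctuation is hard to tell from a true spike of $f$. As in pointwise estimation \cite{Lep,BL}, adaptation multiplies this one-dimensional variance by $\log n$. Condition (a) says that the product remains $O(1/n)$.
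\end{remark}

\subsection{Slower mixing rates}

We consider two scales on which (a) fails:
\begin{align*}
&\text{(I)}\quad\ba(k)\asymp k^{-1}(\log k)^{-b},\quad0\le b<2;&&\text{put }a=1,\quad u_n=(\log n)^{2-b}/n;\\
&\text{(II)}\quad\ba(k)\asymp k^{-a},\quad0<a<1;&&\text{put }u_n=(\log n/n)^{2a/(1+a)}.
\end{align*}

\begin{theorem}\label{thm:slow}
Assume (I) or (II), and let $\cS=\cS(A,\mathbf s,L)$ and $\theta=2\bs/(2\bs+1)$.
\begin{enumerate}
\item[(i)] Use the informed tuning, with $q=n$ in case (I), $q=\lfloor(n/\log n)^{1/(1+a)}\rfloor$ in case (II), and $\max(1,L|\det A|)\le T^2\le\ell$. Then $\cR_n(\tilde f_n,\cS)=O(u_n^\theta+T^2n^{-a})$.
\item[(ii)] Let $\bs>1/2$. If a sequence of estimators $\check f_n$ satisfies $\cR_n(\check f_n,\cS')=O(n^{-\gamma}u_n^\theta)$ for some Sobolev class $\cS'$ and some $\gamma>0$, then $\liminf_nu_n^{-\theta}\cR_n(\check f_n,\cS)>0$.
\item[(iii)] In case (II), for every $\bs>0$, there is $c>0$ such that for large $n$ every estimator satisfies $\cR_n(\check f_n,\cS)\ge c\,(n^{-2a\theta/(1+a)}+n^{-a})$.
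\end{enumerate}
\end{theorem}

The choice $T^2=\ell$ in (i) serves all classes at once. In case (I) with $1<b<2$ the coefficients are summable, so the rate is $n^{-\theta}$ when the class is known. For $\bs>1/2$, adaptation then costs exactly the factor $(\log n)^{(2-b)\theta}$. In case (II), parts (i) and (iii) determine the minimax rate up to a logarithmic factor, and the term $n^{-a}$ dominates once $\bs>(1+a)/(2-2a)$. For $\bs\le1/2$ we do not prove that the logarithm in $u_n$ is necessary.

We close this section with the related work on robust methods. Lerasle and Oliveira (2011) \cite{LO} use medians of means to select density estimators, and treat $\beta$- and $\phi$-mixing data by coupling. Lovas and Tukora (2026) \cite{LT} prove deviation bounds for medians of means under $\alpha$-mixing, with an application to kernel density estimators. Their uniform bound starts from a control of the supremum within a single block. Lemmas \ref{lem:union} and \ref{lem:regular} need only a control for one set $B$ at a time, and they use no coupling.

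\section{Proofs}\label{sec:proofs}

We view $L^2(B)$ as a real Hilbert space, with $\langle\psi,\chi\rangle={\rm Re}\int_B\psi\bar\chi$. The first two lemmas are used in both settings.

\begin{lemma}\label{lem:test}
Let $z$ be a unit vector of $L^2(B)$ and $g(x)=|B|^{-1/2}\langle e^{i\langle\cdot,x\rangle},z\rangle$. Then $|g|\le1$ and $\E g(X_1)^2\le p_B:=\|\phi\|\,|B|^{-1/2}$.
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality gives $|g|\le1$, and Plancherel's formula gives $\|g\|^2\le(2\pi)^d/|B|$. Hence $\E g(X_1)^2\le\E|g(X_1)|\le\|f\|\,\|g\|\le p_B$.
\end{proof}

\begin{lemma}\label{lem:geom}
Every symmetric convex body $Q$ lies in an element of $\cP$ of volume at most $d!\,|Q|$. Every $B\in\cP$ with $B\subset[-n,n]^d$ lies in some $B'\in\cP_n$ with $|B'|\le C_d(1+|B|)$.
\end{lemma}

\begin{proof}
Let $A$ maximize $|\det A|$ among matrices with columns in $Q$. Cramer's rule gives $Q\subset A([-1,1]^d)$. The convex hull of the columns and their opposites lies in $Q$ and has volume $2^d|\det A|/d!$. This proves the first claim. If $Q$ is a polytope, the columns can be chosen among its vertices, since the determinant is linear in each column.

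For the second claim, let $Q$ be the convex hull of the closed cubes of the grid $n^{-d}\Z^d$ that lie in $[-n,n]^d$ and meet $B$. Then $B\subset Q\subset B+[-n^{-d},n^{-d}]^d$. Adding a segment to a convex set increases its volume by the length of the segment times the volume of a projection. Thus $|Q|\le|B|+2dn^{-d}(2n+2)^{d-1}\le|B|+C_d$, and the first claim applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:iid}}

\subsubsection{Preliminaries}

Let $\xi=\hat\phi-\phi$.

\begin{lemma}\label{lem:noise}
There is $\kappa_1\ge1$, depending only on $d$, such that $W=\sup_{B\in\cP}(\|\xi\|_B^2-2\kappa_1|B|/n)_+$ satisfies $\E W\le C_d\|\phi\|^2/n$.
\end{lemma}

\begin{proof}
Put $\zeta_D=\sup\{D^{-1/2}\|\xi\|_B:B\in\cP,\ |B|=D\}\le2$ and $p=\|\phi\|D^{-1/2}$. A set $B\in\cP$ with $D/2<|B|\le D$ lies in a dilate of volume $D$. Therefore
\begin{equation}\label{eq:W}
W\le\sum_{D=2^j\|\phi\|^2,\ j\in\Z}D\,(\zeta_D^2-\kappa_1/n)_+ .
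\end{equation}
We treat three ranges of $p$.

\emph{Step 1: $p>1$.} We show that $\E\zeta_D^2\le C_d/n$ for every $D$, by the Rademacher chaos method of \cite{YC,Sri}. For $B=A([-1,1]^d)$ we have $\one_B(u)\le e^{d/2}e^{-|A^{-1}u|^2/2}$. Symmetrizing with independent signs $\sigma_i$ and integrating in $u$ gives
\[
\E\zeta_D^2\le\frac{C_d}{n^2}\,\E\sup_A\sum_{i,j}\sigma_i\sigma_jk_A(X_i,X_j),\qquad k_A(x,y)=e^{-|A^t(x-y)|^2/2}.
\]
The diagonal contributes $n$. The functions $k_A$ are bounded by $1$, and they are a fixed monotone function of elements of a finite-dimensional vector space. They thus form a VC-subgraph class, whose covering numbers at radius $t\le1$ in $L^2(Q)$ are at most $(C_d/t)^{C_d}$ for every probability $Q$ \cite[Lemmas 2.6.15 and 2.6.18, Theorem 2.6.7]{vdVW}. Let $Q$ be the uniform law on the pairs $(X_i,X_j)$, $i<j$, and write $\mathcal N(t)$ for these covering numbers. The entropy bound for a Rademacher chaos of order two \cite[Corollary 5.1.8]{dlPG} gives
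\[
\E_\sigma\sup_A\Big|\sum_{i<j}\sigma_i\sigma_jk_A(X_i,X_j)\Big|\le Cn\Big(1+\int_0^1\log\mathcal N(t)\,{\rm d}t\Big)\le C_dn .
\]
Hence $\E\zeta_D^2\le C_d/n$, and the terms of \eqref{eq:W} with $j<0$ contribute at most $C_d\|\phi\|^2/n$.

\emph{Step 2: $n^{-(d+6)}\le p\le1$.} By Lemma \ref{lem:test}, $\zeta_D$ is the supremum of the centered empirical mean over a separable class of functions bounded by $1$, with variances at most $p$. For such a supremum, Bousquet's form of Talagrand's inequality \cite{Bou} gives, with a numerical constant $C$,
\[
\PP\big(\zeta_D>2\E\zeta_D+\sqrt{2pt/n}+Ct/n\big)\le e^{-t},\qquad t>0 .
\]
Since $\sqrt{2pt}\le1+pt$, we have $\sqrt n\,\zeta_D\le C_d+Ct\max(p,n^{-1/2})$ with probability at least $1-e^{-t}$. For $\kappa_1$ large enough, integration gives
\[
\E(n\zeta_D^2-\kappa_1)_+\le C_d\big(e^{-1/(Cp)}+e^{-\sqrt n/C}\big).
\]
Here $p=2^{-j/2}$ and $1\le2^j\le n^{2(d+6)}$. These terms of \eqref{eq:W} therefore also contribute at most $C_d\|\phi\|^2/n$.

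\emph{Step 3: $p<n^{-(d+6)}$.} On $B=A([-1,1]^d)$, the product of the functions $(\sin(y_k/2)/(y_k/2))^2$, with $y=A^{-1}u$, is bounded below by a constant depending on $d$. Its Fourier transform is bounded by $C_d|B|$ and vanishes outside $B^*=(A^t)^{-1}([-1,1]^d)$. For $|B|=D$ we have $|B^*|=4^d/D$, and
\[
D^{-1}\|\hat\phi\|_B^2\le C_d\,n^{-2}\,\#\{(i,j):X_j\in X_i+B^*\}.
\]
Moreover $D^{-1}\|\phi\|_B^2\le p^2\le1/n$. So, for $\kappa_1$ large enough, $\zeta_D^2\le\kappa_1/n$ unless some convex set of volume $4^d/D$ contains $d+5$ observations.

In that event, choose $d+1$ of these $d+5$ points, say $x_0,\dots,x_d$, spanning a simplex of maximal volume. Almost surely it is nondegenerate. By Cramer's rule the other four points lie in $x_0+\sum_i[-1,1](x_i-x_0)$, a set of volume at most $C_d/D$. A fixed set of this volume has probability at most $\|f\|(C_d/D)^{1/2}\le C_dp$. Conditioning on $x_0,\dots,x_d$ and summing over the choices of indices, the event has probability at most $C_dn^{d+5}p^4$. Consequently
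\[
D\,\E(\zeta_D^2-\kappa_1/n)_+\le C_d\|\phi\|^2n^{d+5}p^2\le C_d\|\phi\|^2p/n,
\]
and the sum over $p=2^{-j/2}$, $j\ge0$, converges.
\end{proof}

\subsubsection{End of the proof of Theorem \ref{thm:iid}}

Let $\kappa\ge\kappa_d:=5\kappa_1$. Then $\Gamma^*\le2\|\phi\|^2+2W$, which is almost surely finite. Fix $B\in\cP$. From $\Gamma(\hat B)\ge\Gamma(B)-\Gamma^*/n$ and $\|\hat\phi\|_{\hat B\setminus B}^2\le2\|\phi\|_{B^c}^2+2\|\xi\|_{\hat B}^2$, we obtain
\[
\|\hat\phi\|_{B\setminus\hat B}^2\le2\|\phi\|_{B^c}^2+2\|\xi\|_{\hat B}^2+\frac{\kappa(|B|-|\hat B|)+\Gamma^*}n .
\]
It follows that
\begin{align*}
\|\hat\phi\one_{\hat B}-\phi\|^2&\le\|\xi\|_{\hat B}^2+\|\phi\|_{B^c}^2+2\|\hat\phi\|_{B\setminus\hat B}^2+2\|\xi\|_B^2\\
&\le5\|\phi\|_{B^c}^2+2\|\xi\|_B^2+\frac{2\kappa|B|}n+5W+\frac{2\Gamma^*}n .
\end{align*}
Take expectations, and use $\E\|\xi\|_B^2\le|B|/n$ and Lemma \ref{lem:noise}. The remaining term $C_d\|\phi\|^2/n$ is absorbed by means of $\|\phi\|^2\le\|\phi\|_{B^c}^2+|B|$. \qed

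\subsection{Proof of Theorem \ref{thm:mix}}

We may assume $a\le1$.

\subsubsection{Preliminaries}

The next inequality is due, with another constant, to Dehling and Philipp \cite{DP}.

\begin{lemma}\label{lem:cov}
Let $U$ and $V$ be bounded random vectors in a separable real Hilbert space, measurable with respect to $\mathcal G$ and $\mathcal G'$ respectively, and let $\alpha=\alpha(\mathcal G,\mathcal G')$. Then
\[
|\E\langle U,V\rangle-\langle\E U,\E V\rangle|\le4\alpha\|U\|_\infty\|V\|_\infty,\qquad\E\|\E(V|\mathcal G)-\E V\|\le4\alpha\|V\|_\infty .
\]
\end{lemma}

\begin{proof}
By approximation, suppose that $U$ and $V$ are constant on the cells of finite partitions $(E_i)$ and $(E'_j)$. Let $c_{ij}=\PP(E_i\cap E'_j)-\PP(E_i)\PP(E'_j)$. The scalar covariance inequality \cite[Chapter 1]{Rio} says that $|\sum c_{ij}s_it_j|\le2\alpha$ for all $s_i,t_j\in[-1,1]$. By Grothendieck's inequality, whose constant is less than $2$ \cite{Kri}, we then have $|\sum c_{ij}\langle x_i,y_j\rangle|\le4\alpha$ for all vectors of norm at most $1$. This is the first bound. For the second, take for $U$ the unit vector in the direction of $\E(V|\mathcal G)-\E V$.
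\end{proof}

An ordinary union bound over $M$ candidates multiplies the mixing remainder by $M$. The following lemma replaces this factor by an arbitrarily small power of $M$.

\begin{lemma}\label{lem:union}
Let $L_1,\dots,L_{2^{J+1}}$ be random subsets of a set with $M$ elements. Assume that $\PP(x\in L_i)\le\eta$ for all $x$ and $i$, and that $\alpha(\sigma(L_j,j\le i),\sigma(L_j,j>i))\le\alpha$ for all $i$. Then
\[
\PP\Big(\bigcap_iL_i\ne\emptyset\Big)\le\big(2^JM^{1/J}(\eta+4\alpha)\big)^2+\alpha .
\]
\end{lemma}

\begin{proof}
Put $t_j=M^{1-j/J}$ and $L_I=\bigcap_{i\in I}L_i$. Let $I\subset\{1,\dots,2^J\}$ be a dyadic interval of length $2^j$, $j\ge1$, with halves $I'$ and $I''$. Let $U\in\R^M$ be the indicator vector of $L_{I'}$ if $\#L_{I'}\le t_{j-1}$, and $U=0$ otherwise. Define $V$ from $L_{I''}$ in the same way. Both vectors have Euclidean norm at most $t_{j-1}^{1/2}$, and $\langle\E U,\E V\rangle\le\eta\,t_{j-1}$. By Lemma \ref{lem:cov}, $\E\langle U,V\rangle\le(\eta+4\alpha)t_{j-1}$. Markov's inequality then gives
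\[
\PP\big(\#L_{I'}\le t_{j-1},\ \#L_{I''}\le t_{j-1},\ \#L_I\ge t_j\big)\le M^{1/J}(\eta+4\alpha).
\]
There are fewer than $2^J$ such events. If none occurs, induction on $j$ gives $\#L_I<t_j$ for every $I$, and so $\#(L_1\cap\dots\cap L_{2^J})<t_J=1$. Thus the first $2^J$ sets have a common point with probability at most $2^JM^{1/J}(\eta+4\alpha)$. The same holds for the last $2^J$ sets. The probability that both events occur exceeds the product of their probabilities by at most $\alpha$.
\end{proof}

For $B\in\cP_n$, let $Z_k=|B|^{-1/2}(\hat\phi_k-\phi)\in L^2(B)$, and put
\[
\delta=2^{-37},\qquad R^2=c_0\kappa\,\ell v/8,\qquad r_B^2=c_0\kappa\,w(p_B)/8 .
\]
Since $w\ge v/\ell$, we have $R\le\ell\,r_B$.

\begin{lemma}\label{lem:block}
Let the numerical constant $c_0$ be large enough. For each $B$ and $k$ there is an event $G_k$, determined by block $k$, such that $\PP(G_k^c)\le\delta$, $\|Z_k\|\le R$ on $G_k$, and $\E[\langle Z_k,z\rangle^2\one_{G_k}]\le\delta r_B^2$ for every unit vector $z$.
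\end{lemma}

\begin{proof}
By stationarity take $k=1$. Let $Y_j=|B|^{-1/2}(e^{i\langle\cdot,X_j\rangle}-\phi)$, a centered vector of norm at most $2$. Let $\E_j$ denote conditional expectation given $X_1,\dots,X_j$, with $\E_j=\E$ for $j\le0$. We use the standard decomposition $Z_1=Z'+Z''$, where
\[
Z'=\frac1N\sum_{j=1}^NY'_j,\qquad Y'_j=Y_j-\E_{j-q}Y_j,\qquad Z''=\frac1N\sum_{j=1}^N\E_{j-q}Y_j .
\]
Lemma \ref{lem:cov} gives $\E\|\E_{j-q}Y_j\|\le8\ba(q)$, so $\E\|Z''\|\le8\ba(q)$. If $j-i\ge q$, then $\E\langle Y'_i,Y'_j\rangle=0$. If $0\le j-i<q$, then
\[
|\E\langle Y'_i,Y'_j\rangle|=|\E\langle Y_i,Y_j\rangle-\E\langle Y_i,\E_{j-q}Y_j\rangle|\le16\ba(j-i)+16\ba(q)\le32\ba(j-i).
\]
The same statements hold for the scalar variables $\langle Y'_j,z\rangle$. By Lemma \ref{lem:test} their variances, and hence their covariances, are also at most $p_B$. Therefore
\[
\E\|Z'\|^2\le\frac{64}N\sum_{j=0}^{q-1}\ba(j),\qquad\E\langle Z',z\rangle^2\le\frac{64}N\sum_{j=0}^{q-1}\min(\ba(j),p_B).
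\]
Take $G_1=\{\|Z'\|^2\le2\E\|Z'\|^2/\delta,\ \|Z''\|\le16\ba(q)/\delta\}$. Markov's inequality gives $\PP(G_1^c)\le\delta$. Since $1/N\le1024\kappa\ell/n$, the other two claims follow from \eqref{eq:vw}.
\end{proof}

Call a set $S$ of blocks \emph{$B$-regular} if it contains a subset $S'$ such that $\#S'\ge16\ell$ and
\begin{equation}\label{eq:regular}
\max_{k\in S'}\|Z_k\|\le R,\qquad\Big\|\frac1{\#S'}\sum_{k\in S'}Z_k\Big\|\le r_B+\frac{\max_{k\in S'}\|Z_k\|}{\sqrt{\#S'}} .
\end{equation}
A set containing a $B$-regular set is $B$-regular.

\begin{lemma}\label{lem:regular}
Let $\Omega^*$ be the event that, for every $B\in\cP_n$, every set of at least $K/4$ blocks is $B$-regular. Then $\PP(\Omega^*)\ge1-Cn^{-a}$.
\end{lemma}

\begin{proof}
Divide the blocks into $\kappa$ groups of $512\ell$ consecutive blocks. Let $L_i$ be the set of $B\in\cP_n$ for which group $i$ contains a set of $32\ell$ pairwise nonadjacent blocks that is not $B$-regular. It is determined by the observations of group $i$.

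\emph{Step 1: we show that $\PP(B\in L_i)\le C\ell^4n^{-a}$ for each $B$ and $i$.} Let $\cH_k$ be generated by the blocks of index at most $k-2$. The operator $V_k=Z_k\otimes Z_k\,\one_{G_k}$ has Hilbert--Schmidt norm at most $R^2$. Define
\[
\Omega_k=\big\{\PP(G_k^c|\cH_k)\le2\delta,\ \ \|\E(V_k|\cH_k)-\E V_k\|_{\rm HS}\le\delta r_B^2\big\}\in\cH_k .
\]
Apply Lemma \ref{lem:cov} in $\R$ and in the space of Hilbert--Schmidt operators. With Markov's inequality and $R\le\ell r_B$, it gives $\PP(\Omega_k^c)\le8\ell^2\ba(N)/\delta$.

Fix a set $S$ of $32\ell$ pairwise nonadjacent blocks in the group. We run through $S$ in increasing order, with a greedy rule of perceptron type. Let $H$ be the sum of the vectors accepted so far, starting from $0$. We accept $Z_k$ if $G_k$ holds and $\langle Z_k,H\rangle\le r_B\|H\|$. At that stage $H$ is $\cH_k$-measurable. On $\Omega_k$, Lemma \ref{lem:block} gives $\langle H,\E(V_k|\cH_k)H\rangle\le2\delta r_B^2\|H\|^2$. By Chebyshev's inequality, the conditional probability of rejecting $Z_k$ is then at most $4\delta=2^{-35}$. By successive conditioning, the probability that $16\ell$ specified blocks of $S$ are all rejected while their events $\Omega_k$ hold is at most $2^{-560\ell}$.

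Let $S'$ be the set of accepted blocks, $\bar R=\max_{S'}\|Z_k\|\le R$, and $H_j$ the sum of the first $j$ accepted vectors. The rule gives
\[
\|H_{j+1}\|^2\le\|H_j\|^2+2r_B\|H_j\|+\bar R^2\le(\|H_j\|+r_B)^2+\bar R^2 .
\]
By induction, $\|H_j\|\le jr_B+\sqrt j\,\bar R$. Hence $S'$ satisfies \eqref{eq:regular}, and $S$ is $B$-regular as soon as at most $16\ell$ blocks are rejected.

The events $\Omega_k$ do not depend on $S$. Summing over $S$ and over the rejected subsets, we get
\[
\PP(B\in L_i)\le2^{512\ell}\,2^{32\ell}\,2^{-560\ell}+C\ell^3\ba(N)\le C\ell^4n^{-a}.
\]

\emph{Step 2: all sets $B$ at once.} Suppose that some $S$ with $\#S\ge K/4$ is not $B$-regular. At least $\kappa/8$ groups contain $64\ell$ or more elements of $S$, and hence $32\ell$ elements of the same parity. For each of these groups, $B\in L_i$. So $B$ belongs to $L_i$ for at least $\kappa/16\ge2^{J+1}$ pairwise nonadjacent groups.

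Such groups are separated by at least $512\ell N\ge n/(2\kappa)$ observations. We apply Lemma \ref{lem:union} with $\alpha\le Cn^{-a}$, $\eta=C\ell^4n^{-a}$ and $M=\#\cP_n\le n^{d^2(d+2)}$. The choice of $J$ gives $M^{1/J}\le n^{a/4}$. There are at most $2^\kappa$ ways to choose the groups, so
\[
1-\PP(\Omega^*)\le C\big(\ell^8n^{-3a/2}+n^{-a}\big)\le Cn^{-a}.\qedhere
\]
\end{proof}

\subsubsection{End of the proof of Theorem \ref{thm:mix}}

We first note that, for all $\psi$ and $\psi'$,
\begin{equation}\label{eq:triangle}
\|\psi-\psi'\|_B\le d_B(\psi)+d_B(\psi').
\end{equation}
Indeed, let $z$ be the unit vector of $L^2(B)$ in the direction of $\psi-\psi'$, and let $t$ be a median of the numbers $\langle\hat\phi_k,z\rangle$. Using the blocks for which this number is at most $t$, we get $d_B(\psi)\ge\langle\psi,z\rangle-t$. In the same way $d_B(\psi')\ge t-\langle\psi',z\rangle$.

From now on we work on $\Omega^*$. Let $B\in\cP_n$. The set $\{k:\|Z_k\|>R\}$ is not $B$-regular, so it has fewer than $K/4$ elements. Hence $\Delta_B^2\le4R^2|B|$, and
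\begin{equation}\label{eq:pen}
\pen(B)\le\big(c_0\kappa v/2+\rho(|B|)\big)|B| .
\end{equation}
Let $S_B$ attain the minimum defining $\Delta_B$, and let $\#S\ge K/2$. Then $S\cap S_B$ has at least $K/4$ elements, so it contains a set $S'$ with $\#S'\ge16\ell$ that satisfies \eqref{eq:regular}. Let $\bar Z$ be the mean of the $Z_k$ over $S'$. For $k\in S'$ we have $\|Z_k\|\le\|\bar Z\|+\Delta_B|B|^{-1/2}$. Substituting this in \eqref{eq:regular} gives $\|\bar Z\|\le\frac43r_B+\frac13\Delta_B(\ell|B|)^{-1/2}$. As $S$ is arbitrary,
\begin{equation}\label{eq:dphi}
2d_B(\phi)^2\le8r_B^2|B|+\Delta_B^2/\ell\le\pen(B)+\cE\qquad\text{for all }B\in\cP_n .
\end{equation}

Fix $B\in\cP_n$. The pair $(B,\phi\one_B)$ is admissible, and $d_{B'}(\phi\one_B)\le d_{B'}(\phi)+\|\phi\|_{B^c}$ for every $B'$. By \eqref{eq:dphi},
\[
c^*:=\crit(\tilde B,\tilde\psi)\le\pen(B)+2\|\phi\|_{B^c}^2+\cE+1/n .
\]
By \eqref{eq:triangle} and \eqref{eq:dphi}, every $B'\in\cP_n$ satisfies
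\[
\|\tilde\psi-\phi\|_{B'}^2\le2d_{B'}(\tilde\psi)^2+2d_{B'}(\phi)^2\le2c^*+3\pen(B')+\cE .
\]
We apply this to $B'=B$ and to $B'=\tilde B$, using $\pen(\tilde B)\le c^*$. Since $\tilde\psi$ vanishes outside $\tilde B$,
\[
\|\tilde\psi-\phi\|^2\le\|\tilde\psi-\phi\|_{\tilde B}^2+\|\tilde\psi-\phi\|_B^2+\|\phi\|_{B^c}^2\le15\|\phi\|_{B^c}^2+10\pen(B)+9\cE+7/n .
\]
Outside $\Omega^*$, the left side is at most $4T^2$. Together with \eqref{eq:pen} and Lemma \ref{lem:regular}, this proves the theorem with the infimum taken over $\cP_n$. Lemma \ref{lem:geom} and the monotonicity of $\rho$ extend it to all $B\in\cP$ contained in $[-n,n]^d$. \qed

\subsection{Proof of Corollary \ref{cor:poly} and of the upper bounds in Theorems \ref{thm:iff} and \ref{thm:slow}}

\emph{Corollary \ref{cor:poly}.} Take $q=n$. Then $v\le C/n$ and $\sum_k\min(\ba(k),p)\le Cp^{1-1/a}$. For $n\ge n_0$ it follows that
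\[
c_0\kappa\,w(p_B)-1/n\le\big(C\ell\,p_B^{1-1/a}-1/2\big)/n .
\]
The right side is negative when $|B|\ge C'\|\phi\|^2\ell^{2a/(a-1)}$, for a suitable constant $C'$. As $|B|p_B^{1-1/a}$ increases with $|B|$, we get $\cE\le C\|\phi\|^2\ell^{2a/(a-1)}/n$. The corollary follows from Theorem \ref{thm:mix}.

\medskip
For the other bounds we use the sets $B_D$ of \eqref{eq:bias}, with $1\le D\le n^{1-\theta}$. They lie in $[-n,n]^d$ for large $n$. We also use that, for every $\gamma>0$,
\begin{equation}\label{eq:tail}
\sum_{k=0}^{n-1}\min(\ba(k),n^{-\gamma})\le2n^{-\gamma/2}+\sum_{n^{\gamma/2}\le k<n}\ba(k).
\end{equation}

\emph{Theorem \ref{thm:iff}, (a)$\Rightarrow$(b).} Under (a) the sequence $\ba$ is summable, so $\ba(k)\le\Lambda/k$. Take $q=n$, $T=\sqrt\ell$ and the informed tuning. Then $v=O(1/n)$, and \eqref{eq:tail} gives $w(n^{-\gamma})=O(1/n)$ for each $\gamma>0$. For $D=n^{1-\theta}$ we therefore have $\rho(|B_D|)=O(1/n)$. Theorem \ref{thm:mix} and \eqref{eq:bias} give the bound $O(n^{-\theta})$.

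If $\sum_{j\ge k}\ba(j)=o(1/\log k)$, then $w(n^{-\gamma})=o(1/n)$ for each $\gamma>0$. With the default tuning and $n$ large, only sets with $|B|\le\|\phi\|^2n^{2\gamma}$ contribute to $\cE$. Since $w\le C\ell/n$, we get $\cE=O(\ell n^{2\gamma-1})$, which is $o(n^{-\theta})$ for small $\gamma$.

\medskip
\emph{Theorem \ref{thm:slow}(i).} Take $D=u_n^{\theta-1}$. In case (I), $v=O(u_n)$, and \eqref{eq:tail} gives $w(n^{-\gamma})=O(u_n)$ for each $\gamma>0$. In case (II), the stated value of $q$ gives $v+\sup_pw(p)=O(u_n)$. In both cases $v+\rho(|B_D|)=O(u_n)$, and Theorem \ref{thm:mix} applies with $\cE=0$. \qed

\subsection{Proof of the lower bounds in Theorems \ref{thm:iff} and \ref{thm:slow}}

\subsubsection{Preliminaries}

\emph{Sequences with long visits.} We use a discrete infinite-server process, a classical model of long-range dependence \cite{Cox}. Let $g$ and $h$ be densities, and let $\pi_1,\dots,\pi_q\ge0$. For each $t\in\Z$ and $j\le q$, place independently a Poisson number of copies of the interval $\{t,\dots,t+j-1\}$, with mean $\pi_j/j$. Independently of this, let $(U_i)$ and $(U'_i)$ be independent i.i.d.\ sequences with densities $h$ and $g$. Set $X_i=U_i$ if some interval covers $i$, and $X_i=U'_i$ otherwise. The sequence $(X_i)$ is stationary, with marginal density
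\[
e^{-\pi}g+(1-e^{-\pi})h,\qquad\pi=\sum_j\pi_j .
\]
Delete the intervals that contain both $0$ and $k\ge1$. This makes $(X_i)_{i\le0}$ and $(X_i)_{i\ge k}$ independent, and it changes the sequence with probability at most $\mu=\sum_{j>k}\pi_j$. The joint law of past and future is thus within $3\mu$ of the product law in total variation. Hence
\begin{equation}\label{eq:alpha}
\alpha(k)\le6\sum_{j>k}\pi_j .
\end{equation}

\emph{Densities.} Fix two classes $\cS=\cS(A,\mathbf s,L)$ and $\cS'$. A Gaussian density $f_0$ with large variance belongs to both $\cS(A,\mathbf s,L/4)$ and $\cS'$. Let $Y$ have a smooth compactly supported density. For $D\ge1$ and $m_k=D^{\bs/s_k}$, let $h_D$ be the density of $(A^t)^{-1}(Y_1/m_1,\dots,Y_d/m_d)$. A change of variables gives
\[
\|h_D\|_\infty\asymp\|h_D\|^2\asymp D,\qquad\sum_k\int|\cF h_D(Au)|^2(1+|u_k|)^{2s_k}\du\le CD^{1+2\bs}.
\]
The supports of the $h_D$ lie in a fixed compact set, so $f_0\ge c_1h_D/D$ for some $c_1\in(0,1/12]$. For $0<\eps\le1$, put $f_1=e^{-\eps}f_0+(1-e^{-\eps})h_D$. By the triangle inequality, there are $c_2>0$ and $D_0$ such that
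\begin{equation}\label{eq:f1}
D\ge D_0,\quad\eps^2D^{1+2\bs}\le c_2\quad\Longrightarrow\quad f_1\in\cS,\quad\|f_1-f_0\|^2\ge c_2\eps^2D .
\end{equation}

The next lemma is a two-point argument of the kind introduced by Lepski \cite{Lep} and Brown and Low \cite{BL}.

\begin{lemma}\label{lem:lower}
There is $c\in(0,1)$, depending only on $\cS$ and $\cS'$, with the following property. Let $\gamma>0$, $D\ge D_0$, $1\le q\le n$ and $V=\sum_{k=1}^q\min(\ba(k),1/D)$. Let $\eps>0$ satisfy
\begin{equation}\label{eq:cond}
\eps\le\frac{cV}q,\qquad\eps^2\le\frac{c\gamma V\log n}n,\qquad\eps^2D^{1+2\bs}\le c .
\end{equation}
Then every estimator $\check f$ satisfies $\cR_n(\check f,\cS)+n^\gamma\cR_n(\check f,\cS')\ge c\,\eps^2D$.
\end{lemma}

\begin{proof}
Take $c=\min(c_1/2,c_2/16)$. Define $\pi_1,\dots,\pi_q$ by $\sum_{j=k}^q\pi_j=c_1\min(\ba(k),1/D)$ for $1\le k\le q$. Then $\sum_jj\pi_j=c_1V$, and $\omega:=1-e^{-\pi}\le c_1/D$. In particular $g=(f_0-\omega h_D)/(1-\omega)$ is a density.

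Let $\PP_0$ be the law of the sequence built from $(g,h_D,(\pi_j))$. Its marginal density is $f_0$. Let $t=\eps/(c_1V)\le1/q$ and $\pi'_j=\pi_j(1+tj)\le2\pi_j$, and let $\PP_1$ be built from $(g,h_D,(\pi'_j))$. As $\sum_j(\pi'_j-\pi_j)=\eps$, its marginal density is $f_1$. By \eqref{eq:alpha} and $12c_1\le1$, both sequences belong to $\mathcal M(\ba)$.

Under both laws, $(X_1,\dots,X_n)$ is the same function of $(U_i,U'_i)$ and of the counts of the intervals meeting $\{1,\dots,n\}$. For each length $j$ there are at most $2n$ such counts. For Poisson laws with means $\lambda'$ and $\lambda$, the likelihood ratio has second moment $\exp((\lambda'-\lambda)^2/\lambda)$. The likelihood ratio $\mathcal L$ of the counts therefore satisfies
\[
\E_0\mathcal L^2\le\exp\Big(2n\sum_j\frac{\pi_j}j\,t^2j^2\Big)=\exp\Big(\frac{2n\eps^2}{c_1V}\Big)\le n^\gamma .
\]
Put $\tau=\|f_1-f_0\|$ and $E=\{\|\check f-f_0\|\ge\tau/2\}$. Suppose that $n^\gamma\E_0\|\check f-f_0\|^2\le\tau^2/16$. Then $\PP_0(E)\le n^{-\gamma}/4$, and the Cauchy--Schwarz inequality gives $\PP_1(E)\le1/2$. Hence $\E_1\|\check f-f_1\|^2\ge\tau^2/8$. In either case the sum in the statement is at least $\tau^2/16$, and \eqref{eq:f1} concludes the proof.
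\end{proof}

\subsubsection{End of the proof of Theorem \ref{thm:iff}}

The implication (b)$\Rightarrow$(c) is immediate. Assume (c). Let $\nu=1-\theta=1/(2\bs+1)<1/2$, and fix $\nu<\nu_1<\nu_2<1/2$. Since $\bs'>\bs$, there are $\gamma>0$ and $C_1$ such that, for large $n$,
\[
\cR_n(\check f_n,\cS)+n^\gamma\cR_n(\check f_n,\cS')\le C_1n^{-\theta}.
\]
Fix $\lambda\ge1$ with $c^{1+\nu}\lambda^\theta>C_1$, and take
\[
\eps^2=\lambda/n,\qquad D=(cn/\lambda)^\nu,\qquad q=\lfloor n^{\nu_2}\rfloor .
\]
The third condition in \eqref{eq:cond} holds, and $c\eps^2D>C_1n^{-\theta}$. If $V\log n\ge\lambda/(c\gamma)$, then the second condition holds, and so does the first for large $n$ because $\nu_2<1/2$. This would contradict Lemma \ref{lem:lower}. As $1/D\ge n^{-\nu}$, we conclude that for all large $n$
\[
\sum_{1\le k\le n^{\nu_2}}\min(\ba(k),n^{-\nu})\le\frac C{\log n}.
\]
With $k_0=\lceil n^{\nu_1}\rceil$, the left side is at least $k_0\min(\ba(k_0),n^{-\nu})$. This forces $\ba(k_0)<n^{-\nu}$ for large $n$, and therefore $\sum_{n^{\nu_1}\le k\le n^{\nu_2}}\ba(k)\le C/\log n$. Fix $1<\sigma<\nu_2/\nu_1$ and take $n=\lfloor x^{1/\nu_1}\rfloor$. For all large $x$ we obtain
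\[
\sum_{x\le k\le x^\sigma}\ba(k)\le\frac C{\log x}.
\]
Apply this to $x,x^\sigma,x^{\sigma^2},\dots$ and sum the geometric series. This gives (a). \qed

\subsubsection{End of the proof of Theorem \ref{thm:slow}}

\emph{Part (ii).} Keep $\nu,\nu_1,\nu_2$ as above. We apply Lemma \ref{lem:lower} with $\gamma/2$ in place of $\gamma$, with $D=u_n^{-\nu}$, and with $\eps^2=c'u_n$ for a small constant $c'$.

In case (I), take $q=\lfloor n^{\nu_2}\rfloor$. For large $n$,
\[
V\ge\sum_{n^{\nu_1}\le k\le q}\ba(k)\asymp(\log n)^{1-b}.
\]
In case (II), take $q=\lfloor(n/\log n)^{1/(1+a)}\rfloor$. Then $\ba(q)\asymp u_n^{1/2}=o(1/D)$, so for large $n$ we have $V\ge q\ba(q)\asymp nu_n/\log n$.

In both cases \eqref{eq:cond} holds if $c'$ is small and $n$ is large. Hence $\cR_n(\check f_n,\cS)+O(n^{-\gamma/2}u_n^\theta)\ge cc'u_n^\theta$.

\medskip
\emph{Part (iii).} Suppose that two laws of $(X_1,\dots,X_n)$, with marginal densities $f_0$ and $f_1$, both dominate a measure of mass $\omega$. Then the two risks of any estimator add up to at least $\omega\|f_1-f_0\|^2/2$. We use this twice.

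First, let $q=\lfloor n^{1/(1+a)}\rfloor$, $\eps=\ba(q)/6$ and $D=(c_2/\eps^2)^{1-\theta}$. Compare the i.i.d.\ sequence of density $f_0$ with the sequence built from $g=f_0$, $h=h_D$ and the single nonzero weight $\pi_q=\eps$. The latter belongs to $\mathcal M(\ba)$ by \eqref{eq:alpha}, and its marginal density is $f_1$. With probability at least $e^{-2n\eps/q}$, which is bounded below, no interval meets $\{1,\dots,n\}$. On that event the sample is i.i.d.\ with density $f_0$. By \eqref{eq:f1}, the maximal risk is at least a constant times $\eps^2D\asymp n^{-2a\theta/(1+a)}$.

Second, take two distinct Gaussian densities $f_0,f_1\in\cS$, and $h=h_D$ with $D=1$. Use the single nonzero weight $\pi_{2n}=\ba(2n)/6$. For large $n$ both Gaussian densities dominate $(1-e^{-\pi_{2n}})h$. Each is therefore the marginal density of such a sequence, for a suitable $g$. Under both laws, a single interval covers $\{1,\dots,n\}$ with probability at least $1-e^{-\pi_{2n}/2}\asymp n^{-a}$. On that event the sample is i.i.d.\ with density $h$. The maximal risk is thus at least a constant times $n^{-a}$. \qed

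\end{document}
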